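\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Alo}{A_{\mathrm{lo}}}
\newcommand{\Ahi}{A_{\mathrm{hi}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Schr\"odinger maps without the heat flow]{Energy-dispersed Schr\"odinger maps:
global regularity without the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Schr\"odinger maps from $\R^2$ to $\Sp^2$ with smooth,
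sufficiently energy-dispersed data exist globally and have uniformly bounded Sobolev norms.
This contains P.~Smith's theorem for subthreshold energies.
The gauge is built from a linear regularization of the map, and the only dispersive
inputs are the $L^4$ Strichartz estimate and the local conservation of mass.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}
\partial_t \phi = \phi \times \Delta \phi, \qquad \phi(0) = \phi_0
\label{SM}
\end{equation}
for maps $\phi(t) : \R^2 \to \Sp^2 \subset \R^3$.
Smooth solutions decaying to a point $Q \in \Sp^2$ conserve the mass
$\norm{\phi - Q}_{L^2_x}^2$ and the energy
\[
E(\phi) := \tfrac12 \norm{\partial_x \phi}_{L^2_x}^2 .
\]
The symmetry $\phi(t,x) \mapsto \phi(\lambda^2 t, \lambda x)$ preserves the energy,
so the problem is energy-critical. The threshold $E_{\mathrm{crit}} = 4\pi$ is the least energy of a
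nonconstant harmonic map.

Local solutions are constructed in \cite{SSB86, DW01, Mc07}.
Bejenaru, Ionescu, Kenig, and Tataru \cite{BIKT11} proved global regularity for small energy,
using Tao's caloric gauge \cite{Tao04} together with local smoothing and maximal function spaces.
Building on their work and on \cite{Sm09, Sm10}, Smith \cite{Sm11} treated data of
subthreshold energy that are energy-dispersed, that is, small in $\dot B^1_{2,\infty}$.
Bilinear virial estimates for \eqref{SM} were developed in \cite{Sm10, Do12, DS15}, and
Dodson \cite{Do17} used them for small Besov data in dimensions $d \geq 3$.
For data small in the stronger norm $\dot B^{d/2}_{2,1}$, see also \cite{Be26}.
The work closest to ours is that of Dodson and Marzuola \cite{DM25}. It gives the simplest earlier proof of
global existence for dispersed data that we know of, allows compact K\"ahler targets, and needs no threshold.
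That proof solves the harmonic map heat flow for small Besov data, passes to the caloric gauge, and
propagates frequency envelopes and interaction Morawetz estimates for the heat-extended fields.

Our purpose is to give a simpler proof for the sphere.
Let $H^\infty$ be the intersection of the Sobolev spaces $H^\sigma(\R^2)$, and let $H_Q^\infty$ be the
set of maps $f : \R^2 \to \Sp^2$ with $f - Q \in H^\infty$.
The Littlewood--Paley projections $P_k$ are defined below.

\begin{thm}[Global regularity]
\label{T:Main}
Let $Q \in \Sp^2$ and $0 < E_* < \infty$. There is $\varepsilon_0 = \varepsilon_0(E_*) > 0$ with the
following property. If $\phi_0 \in H_Q^\infty$ satisfies $E(\phi_0) \leq E_*$ and
\begin{equation}
\varepsilon := \sup_{k \in \Z} \norm{P_k \partial_x \phi_0}_{L^2_x} \leq \varepsilon_0,
\label{ED}
\end{equation}
then \eqref{SM} has a unique solution $\phi \in C(\R \to H_Q^\infty)$. Moreover,
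$\norm{\partial_x \phi}_{L^4(\R \times \R^2)} \lesssim_{E_*} \varepsilon^{1/2}$.
\end{thm}

\begin{thm}[Uniform bounds]
\label{T:Uniform}
For every real $\sigma \geq 1$, the solution of Theorem \ref{T:Main} obeys
\[
\sup_{t \in \R} \norm{\phi(t) - Q}_{H^\sigma} \lesssim_{\sigma, E_*} \norm{\phi_0 - Q}_{H^\sigma} .
\]
\end{thm}

The choice $E_* = 4\pi$ gives Theorems 1.1 and 1.2 of \cite{Sm11}, with a single
$\varepsilon_0$ for all subthreshold energies and all $\sigma$.

The proof is a continuity argument for $\eta = \norm{\partial_x \phi}_{L^4_{t,x}}$, and it has three steps.

First, when $\varepsilon$ and $\eta$ are small, the mollifications of $\phi$ stay near the sphere at all scales.
Parallel transport along them defines a gauge (\S\ref{S:Gauge}) whose connection is an explicit
integral of convolutions of $\phi$. Square function estimates then show that every term in the gauged equation is
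perturbative in $L^{4/3}_{t,x}$, except for the low frequency part of the magnetic potential
(\S\S\ref{S:Bounds}--\ref{S:Magnetic}). There is no parabolic equation to solve, and no dispersive estimate
has to be propagated through the scales.

Second, waves of very different frequencies obey a bilinear $L^2$ estimate (\S\ref{S:Spaces}).
We derive it from the mass identity alone. A magnetic potential enters that identity only as a small
correction to the velocity and through its divergence. As no momentum identity is used, no force terms arise.

Third, we test the equation against a free wave. The remaining magnetic term is then controlled by the bilinear
estimate and Cauchy--Schwarz (\S\ref{S:Magnetic}). This yields an $L^4$ bound at each frequency, from which
both theorems follow (\S\ref{S:Main}). We need no frequency envelopes and no function spaces adapted to the
Schr\"odinger flow other than $L^4_{t,x}$, $L^{4/3}_{t,x}$, and $L^\infty_t L^2_x$.

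Several of these ideas come from earlier work.
Transporting a frame along Littlewood--Paley regularizations is Tao's idea for wave maps \cite{Tao01}, and
Sterbenz and Tataru \cite{ST10} gave a continuous version for large data.
Formula \eqref{A formula} below is modeled on the caloric gauge.
That mollified maps of small mean oscillation stay near the target is classical \cite{BN95}.
For free waves the bilinear estimate is Bourgain's \cite{Bo98}, and its physical space proof goes back to
Planchon and Vega \cite{PV09}; see also \cite{IT24}. The functional we differentiate is the one behind the
div-curl lemma of \cite{WZ23, HTZ25}.
The plan of proving bilinear estimates first and $L^4$ estimates second is that of
\cite{Sm10, DS15, DM25}. Our contribution is to show that a linear regularization and the mass identity suffice
to carry it out. The link between the two is Lemma \ref{L:Weight}.

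\subsection*{Notation and standard results}
Repeated Roman indices are summed over $1, 2$, and the dot product is complex bilinear.
For $\kappa : \R^2 \to \R$ put $\kappa_r(x) = r^{-2} \kappa(x/r)$.
Fix a real radial Schwartz function $\chi$ whose Fourier transform equals $1$ for $|\xi| \leq 1$ and vanishes for
$|\xi| \geq 2$. Set
\[
P_{\leq k} f = \chi_{2^{-k}} * f, \qquad P_k = P_{\leq k} - P_{\leq k-1}, \qquad
\tilde P_k = \sum_{|j-k| \leq 2} P_j .
\]
A different cutoff changes $\varepsilon$ only by a bounded factor.
We work on a compact time interval $I = [t_0, t_1]$ and write $\norm{\cdot}_p$ for the norm of
$L^p(I \times \R^2)$. Norms at a fixed time carry the subscript $L^p_x$.
Implicit constants may depend on $E_*$, and on $\sigma$ where it appears, but not on $I$ or $\phi$.

Besides the inequalities of Bernstein and Hardy--Littlewood, we use the following results.

\begin{itemize}
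\item \emph{Local theory} (\cite{SSB86, DW01, Mc07}; stated in this form in \cite[Theorem 1.1]{Sm10}).
For $\phi_0 \in H^\infty_Q$, problem \eqref{SM} has a unique solution in $C([-T,T] \to H^\infty_Q)$, where
$T > 0$ depends only on a bound for $\norm{\phi_0 - Q}_{H^{25}}$. Mass and energy are conserved.

\item \emph{Strichartz estimate} (\cite{St77}, \cite[\S 2.3]{Tao06}). If $z(t_1) = 0$, then
\begin{equation}
\norm{z}_{L^\infty_t L^2_x} + \norm{z}_4 \lesssim \norm{(i\partial_t + \Delta) z}_{4/3} .
\label{Strichartz}
\end{equation}

\item \emph{Square function estimates} \cite{Stein}. If $1 < p < \infty$, $f \in L^p(\R^2)$, and $\kappa$ is a Schwartz
function of integral zero, then
\begin{equation}
\Big\| \Big( \sum_k |P_k f|^2 \Big)^{\frac12} \Big\|_{L^p_x} \sim \norm{f}_{L^p_x}, \quad
\Big\| \Big( \int_0^\infty |\kappa_r * f|^2 \frac{dr}{r} \Big)^{\frac12} \Big\|_{L^p_x} \lesssim_\kappa \norm{f}_{L^p_x} .
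\label{LP}
\end{equation}

\item \emph{Ladyzhenskaya's inequality.} For $f \in H^1(\R^2)$,
$\norm{f}_{L^4_x}^2 \lesssim \norm{f}_{L^2_x} \norm{\partial_x f}_{L^2_x}$.
\end{itemize}

\section{Gauge selection} \label{S:Gauge}

Let $\phi \in C(I \to H_Q^\infty)$ be a Schr\"odinger map with energy at most $E_*$. Put
\[
\eta := \norm{\partial_x \phi}_4, \qquad \phi^r := \chi_r * \phi \quad (r > 0), \qquad \phi^0 := \phi .
\]
Since $\partial_t \phi = \partial_\ell (\phi \times \partial_\ell \phi)$, we have
\begin{equation}
\begin{gathered}
\partial_\ell \phi^r = \chi_r * \partial_\ell \phi, \qquad
\partial_r \phi^r = -(x_\ell \chi)_r * \partial_\ell \phi, \\
\partial_t \phi^r = r^{-1} (\partial_\ell \chi)_r * (\phi \times \partial_\ell \phi) .
\end{gathered}
\label{Derivs}
\end{equation}
Note that $|\phi \times \partial_\ell \phi| = |\partial_\ell \phi|$, and that the Fourier transform of $x_\ell \chi$
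is supported in $1 \leq |\xi| \leq 2$.

\begin{lem}[Mollifications stay near the sphere]
\label{L:Near}
Let $I = [0,T]$ and let $\varepsilon$ be defined by \eqref{ED}. Then
$\big| |\phi^r| - 1 \big| \lesssim \varepsilon + \eta$ on $I \times \R^2$ for all $r > 0$.
\end{lem}

\begin{proof}
For $p \in \{2, 4\}$ let $d_p(t) = \sup_k \norm{P_k \partial_x \phi(t)}_{L^p_x}$.
Summing Bernstein's inequality over frequencies gives
$\norm{\phi - \phi^r}_{L^p_x} \lesssim r d_p$ and $\norm{\partial_x \phi^r}_{L^\infty_x} \lesssim r^{-2/p} d_p$.
If $|y - x| \leq r$, then
\[
\big| |\phi^r(x)| - 1 \big| \leq |\phi^r(x) - \phi(y)| \leq |\phi^r(y) - \phi(y)| + r \norm{\partial_x \phi^r}_{L^\infty_x} .
\]
Averaging in $y$ yields
\begin{equation}
\big| |\phi^r(t,x)| - 1 \big| \lesssim r^{1 - 2/p} d_p(t) .
\label{Near fixed}
\end{equation}
Given $t$ and $r$, take $t' = 0$ if $t \leq r^2$. Otherwise take $t' \in [t - r^2, t]$ with
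$\norm{\partial_x \phi(t')}_{L^4_x} \leq r^{-1/2} \eta$.
By \eqref{Near fixed}, with $p = 2$ in the first case and $p = 4$ in the second, the claim holds at time $t'$.
Finally, \eqref{Derivs} gives $\norm{\partial_t \phi^r}_{L^\infty_x} \lesssim r^{-3/2} \norm{\partial_x \phi}_{L^4_x}$, so that
\[
|\phi^r(t,x) - \phi^r(t',x)| \lesssim r^{-3/2} |t - t'|^{3/4} \eta \leq \eta . \qedhere
\]
\end{proof}

From here through \S\ref{S:Magnetic}, the interval $I$ is arbitrary and we assume that
\begin{equation}
|\phi^r| \geq \tfrac12 \quad \text{on } I \times \R^2 \text{ for all } r \geq 0 .
\label{Standing}
\end{equation}
Define
\[
n^r := \phi^r / |\phi^r|, \qquad
\omega^r := n^r \times \partial_r n^r = |\phi^r|^{-2} \phi^r \times \partial_r \phi^r .
\]
By the equation, all time derivatives of $\phi$ lie in $C(I \to H^\infty)$.
Hence $\omega^r$ and each of its $(t,x)$ derivatives is $O((1+r)^{-2})$ uniformly in $(t,x)$, with constants
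that may depend on $\phi$.
Fix an orthonormal basis $v^\infty, w^\infty$ of $T_Q \Sp^2$ with $v^\infty \times w^\infty = Q$.
The linear ODE
\begin{equation}
\partial_r e^r = \omega^r \times e^r, \qquad \lim_{r \to \infty} e^r = v^\infty + i w^\infty
\label{Transport}
\end{equation}
then has a unique solution $e^r = v^r + i w^r$ for $0 \leq r < \infty$. Its $(t,x)$ derivatives of each positive order
are bounded and tend uniformly to zero as $r \to \infty$.
The flow of \eqref{Transport} consists of rotations, and $n^r$ solves the same ODE with limit $Q$.
Therefore $(v^r, w^r, n^r)$ is an orthonormal frame with $v^r \times w^r = n^r$.
At each time it depends only on $\phi(t)$.

Let Greek indices range over $t, x_1, x_2, r$, and put $A^r_\alpha := w^r \cdot \partial_\alpha v^r$.
Differentiating the orthonormality relations gives
\begin{align}
\partial_\alpha e^r &= -i A^r_\alpha e^r - (e^r \cdot \partial_\alpha n^r)\, n^r, \label{de} \\
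\partial_\alpha A^r_\beta - \partial_\beta A^r_\alpha
&= \partial_\alpha w^r \cdot \partial_\beta v^r - \partial_\beta w^r \cdot \partial_\alpha v^r
= - n^r \cdot (\partial_\alpha n^r \times \partial_\beta n^r) . \label{Curvature}
\end{align}
By \eqref{Transport}, $\partial_r v^r$ is parallel to $n^r$, so $A^r_r = 0$.
Integrating \eqref{Curvature} from $r = \infty$, we obtain
\begin{equation}
A^r_\alpha = \int_r^\infty a^\rho_\alpha \, d\rho, \qquad
a^r_\alpha := |\phi^r|^{-3} \, \phi^r \cdot (\partial_r \phi^r \times \partial_\alpha \phi^r) .
\label{A formula}
\end{equation}

We omit the superscript when $r = 0$, and set
\[
\psi_\alpha := e \cdot \partial_\alpha \phi, \qquad D_\alpha := \partial_\alpha + i A_\alpha, \qquad
\psi := (\psi_1, \psi_2), \qquad A := (A_1, A_2) .
\]
Then $\partial_\ell \phi = \Re(\psi_\ell \bar e)$ and $|\psi| = |\partial_x \phi|$. In particular
$\norm{\psi}_4 = \eta$ and $\norm{\psi}_{L^\infty_t L^2_x} \lesssim 1$. Also $\psi \in C^1(I \to H^\infty)$.

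The equation for $\psi$ is the usual one \cite{CSU00}.
For $\alpha, \beta \in \{t, x_1, x_2\}$, identities \eqref{de} and \eqref{Curvature} give
\[
D_\alpha \psi_\beta = e \cdot \partial_\alpha \partial_\beta \phi = D_\beta \psi_\alpha, \qquad
[D_\alpha, D_\beta] = i \Im(\psi_\alpha \bar\psi_\beta) .
\]
As $e \times \phi = ie$, equation \eqref{SM} reads $\psi_t = i D_\ell \psi_\ell$. Hence
\[
D_t \psi_m = i D_m D_\ell \psi_\ell = i D_\ell D_\ell \psi_m - \Im(\psi_m \bar\psi_\ell) \psi_\ell .
\]
We write this in divergence form, with $\dv(A\psi) = \partial_\ell (A_\ell \psi)$:
\begin{equation}
(i \partial_t + \Delta) \psi + 2i \dv(A \psi) = V \psi .
\label{NLS}
\end{equation}
Here $A$ is the magnetic potential, and we call the matrix
\begin{equation}
V_{m\ell} := (A_t + |A|^2 + i \dv A)\, \delta_{m\ell} - i \Im(\psi_m \bar\psi_\ell)
\label{V}
\end{equation}
the electric potential.

\section{Function spaces} \label{S:Spaces}

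\subsection{Definitions and elementary estimates}

Let $X$ be either $L^p(I \times \R^2)$ or, at a fixed time, $L^2_x$. For $\sigma \geq 0$ define
\[
\norm{f}_{\sigma, X}^2 := \sum_{k \in \Z} 2^{2k\sigma} \norm{P_k f}_X^2 ,
\]
and write $\norm{f}_{\sigma, p}$ when $X = L^p(I \times \R^2)$. For $X = L^2_x$ this is equivalent to the
$\dot H^\sigma$ norm. By \eqref{LP} and Minkowski's inequality,
\begin{equation}
\norm{f}_{0, 4/3} \lesssim \norm{f}_{4/3}, \qquad \norm{f}_4 \lesssim \norm{f}_{0,4} .
\label{Embed}
\end{equation}
Bernstein's inequality gives $\norm{P_k f}_4 \lesssim |I|^{1/4} 2^{k/2} \norm{P_k f}_{L^\infty_t L^2_x}$.
Thus $\norm{\psi}_{\sigma,4}$ and $\norm{\partial_x \phi}_{\sigma,4}$ are finite for all $\sigma \geq 0$.

We shall use the bound
\begin{equation}
\int_0^\infty \Big( \sum_j \min\{1, (2^j r)^{-1}\} \, c_j \Big)^2 dr \lesssim \sum_j 2^{-j} c_j^2
\qquad (c_j \geq 0) .
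\label{Schur}
\end{equation}
It is Schur's test for the kernel $\min\{(2^j r)^{1/2}, (2^j r)^{-1/2}\}$ and the measure $dr/r$.

\begin{lem}[Products]
\label{L:Product}
If $\sigma > 0$ and $f, g$ are bounded with bounded gradients, then
\[
\norm{fg}_{\sigma, X}^2 \lesssim \sum_j 2^{2j\sigma}
\big( \norm{P_j f \, P_{\leq j} g}_X^2 + \norm{P_{\leq j-1} f \, P_j g}_X^2 \big) .
\]
\end{lem}

\begin{proof}
Since $P_k (P_{\leq k-4} f \, P_{\leq k-4} g) = 0$, telescoping gives
\[
P_k(fg) = P_k \sum_{j \geq k-3} (P_j f \, P_{\leq j} g + P_{\leq j-1} f \, P_j g) .
\]
Multiply by $2^{k\sigma}$ and apply Young's inequality for sequences.
\end{proof}

\begin{lem}[Integrals over scales]
\label{L:Scales}
Let $0 < s < N$ with $N$ an integer. Suppose that $f$ differs by a constant from $\int_0^\infty f^r \, dr$, the integral
converging in $L^\infty$, and that $r^\nu \norm{\partial_x^\nu f^r}_X \leq F(r)$ for $0 \leq \nu \leq N$. Then
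\[
\norm{f}_{s, X}^2 \lesssim_{s,N} \int_0^\infty r^{2 - 2s} F(r)^2 \frac{dr}{r} .
\]
\end{lem}

\begin{proof}
We have $\norm{P_k f^r}_X \lesssim \min\{1, (2^k r)^{-N}\} F(r)$, and so
\[
2^{ks} \norm{P_k f}_X \lesssim \int_0^\infty \min\{(2^k r)^s, (2^k r)^{s-N}\} \, r^{1-s} F(r) \frac{dr}{r} .
\]
Schur's test finishes the proof.
\end{proof}

\subsection{The bilinear estimate}

For $k \in \Z$ and $\theta \in \{(\pm 1, 0), (0, \pm 1)\}$ let
\[
\Gamma_{k, \theta} := \{ \xi \in \R^2 : |\xi| \leq 2^{k+2}, \ \xi \cdot \theta \geq 2^{k-3} \} .
\]

\begin{defin}[Waves]
A \emph{wave of frequency $2^k$} is a $\C^2$-valued function $u \in C^1(I \to H^\infty)$ with spatial Fourier support
in one of the four sets $\Gamma_{k,\theta}$, together with an equation
\[
(i \partial_t + \Delta) u + 2i \dv(Bu) = G .
\]
Here $B$ is a smooth real vector field with bounded derivatives and $|B| \leq 2^{k-6}$.
The \emph{size} $\mu(u)$ of the wave is given by
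\begin{equation}
\mu(u)^2 := \norm{u(t_0)}_{L^2_x}^2 + 2 \norm{u}_4 \norm{G}_{4/3} + 2 \norm{\dv B}_2 \norm{u}_4^2 .
\label{Size}
\end{equation}
\end{defin}

A spatial translate of a wave is a wave of the same size. Every wave obeys the mass identity
\begin{equation}
\partial_t |u|^2 + 2 \dv \big( \Im(\bar u \cdot \partial_x u) + B |u|^2 \big) = h,
\label{Mass}
\end{equation}
where $h := 2 \Im(\bar u \cdot G) - 2 (\dv B) |u|^2$. Consequently
\begin{equation}
\norm{h}_1 \leq \mu(u)^2, \qquad \norm{u}_{L^\infty_t L^2_x} \leq \mu(u) .
\label{Mass bound}
\end{equation}

\begin{lem}[Bilinear estimate]
\label{L:Bilinear}
Let $u$ and $\tilde u$ be waves of frequencies $2^k$ and $2^j$, with $j \leq k - 6$. Then
\[
\norm{\, |u| \, |\tilde u| \,}_2 \lesssim 2^{(j-k)/2} \mu(u) \mu(\tilde u) .
\]
\end{lem}

\begin{proof}
After a rotation, $u$ has Fourier support in $\Gamma_{k,(1,0)}$. Write $x = (a, y)$ and put
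\[
\rho(t,a) = \int |u|^2 \, dy, \qquad p(t,a) = \int \big( \Im(\bar u \cdot \partial_1 u) + B_1 |u|^2 \big) \, dy .
\]
Define $\tilde\rho, \tilde p$ in the same way from $\tilde u$ and its field $\tilde B$. The functional
\[
J(t) := \iint_{a > b} \rho(t,a) \tilde\rho(t,b) \, da \, db
\]
takes values in $[0, \mu(u)^2 \mu(\tilde u)^2]$. By \eqref{Mass}, $\partial_t \rho + 2 \partial_a p = \int h \, dy$,
and likewise for $\tilde\rho$. Hence
\[
\Big| J'(t) - 2 \int (p \tilde\rho - \rho \tilde p) \, da \Big|
\leq \norm{h}_{L^1_x} \mu(\tilde u)^2 + \mu(u)^2 \norm{\tilde h}_{L^1_x} .
\]
Integrating in time and using \eqref{Mass bound}, we find
\begin{equation}
\int_I \int (p \tilde\rho - \rho \tilde p) \, da \, dt \leq \tfrac32 \mu(u)^2 \mu(\tilde u)^2 .
\label{Flux}
\end{equation}
Now let $U(t,a,y,y') := u(t,a,y) \otimes \overline{\tilde u(t,a,y')}$. Then
\[
p \tilde\rho - \rho \tilde p = \iint \Big( \Im(\bar U \cdot \partial_a U)
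+ \big( B_1(t,a,y) - \tilde B_1(t,a,y') \big) |U|^2 \Big) \, dy \, dy' .
\]
The Fourier transform of $U$ in $a$ is supported where $\xi_1 \geq 2^{k-3} - 2^{j+2} \geq 2^{k-4}$, while
$|B_1 - \tilde B_1| \leq 2^{k-5}$. By Plancherel's theorem, the left side of \eqref{Flux} is therefore at least
\[
2^{k-5} \norm{U}_{L^2(I \times \R^3)}^2 = 2^{k-5} \int_I \int \rho \tilde\rho \, da \, dt .
\]
Finally, Bernstein's inequality in the variable $y$ gives $|\tilde u(t,a,y)|^2 \lesssim 2^j \tilde\rho(t,a)$. Thus
\[
\norm{\, |u| \, |\tilde u| \,}_2^2 \lesssim 2^j \int_I \int \rho \tilde\rho \, da \, dt
\lesssim 2^{j-k} \mu(u)^2 \mu(\tilde u)^2 . \qedhere
\]
\end{proof}

\section{Bounds along the regularization} \label{S:Bounds}

The estimates of this section are read off from \eqref{Derivs}, \eqref{Transport}, and \eqref{A formula}.
To begin with, \eqref{Standing} and \eqref{A formula} imply
\begin{equation}
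|A| \lesssim \int_0^\infty \big( |\partial_r \phi^r|^2 + |\partial_x \phi^r|^2 \big) \, dr
\lesssim \sum_{\kappa \in \{\chi, x_1 \chi, x_2 \chi\}} \int_0^\infty |\kappa_r * \partial_x \phi|^2 \, dr .
\label{A pointwise}
\end{equation}

\begin{prop}[Bounds on the gauge]
\label{P:Gauge}
We have
\begin{align}
\norm{A}_{L^\infty_t L^2_x} + \norm{\partial_x e}_{L^\infty_t L^2_x} &\lesssim 1, \label{G1} \\
\norm{\partial_x A}_2 + \norm{A_t}_2 &\lesssim \eta^2 . \label{G2}
\end{align}
For $\sigma > 0$ and $X \in \{L^4(I \times \R^2), L^2_x\}$ we also have
\begin{align}
\norm{A}_{\sigma+1, 2} + \norm{A_t}_{\sigma, 2} &\lesssim \eta \norm{\partial_x \phi}_{\sigma, 4}, \label{G3} \\
\norm{e}_{\sigma+1, X} &\lesssim \norm{\partial_x \phi}_{\sigma, X} . \label{G4}
\end{align}
\end{prop}

\begin{proof}
For $\kappa$ as in \eqref{A pointwise}, Bernstein's inequality gives
\[
\norm{\kappa_r * \partial_x \phi}_{L^4_x} \lesssim \sum_{2^j r \leq 4} 2^{j/2} \norm{P_j \partial_x \phi}_{L^2_x} .
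\]
So \eqref{A pointwise} and \eqref{Schur} yield
$\norm{A}_{L^2_x} \lesssim \sum_j \norm{P_j \partial_x \phi}_{L^2_x}^2 \lesssim 1$.
Together with \eqref{de}, this proves \eqref{G1}.

Next, by Cauchy--Schwarz,
\[
|A_t| \lesssim \Big( \int_0^\infty |\partial_r \phi^r|^2 \frac{dr}{r} \Big)^{\frac12}
\Big( \int_0^\infty |r \partial_t \phi^r|^2 \frac{dr}{r} \Big)^{\frac12} .
\]
The kernels $x_\ell \chi$ and $\partial_\ell \chi$ in \eqref{Derivs} have integral zero. By \eqref{LP}, each factor
is $O(\eta)$ in $L^4$, and hence $\norm{A_t}_2 \lesssim \eta^2$.

For the remaining bounds, let $\sigma \geq 0$ and fix an integer $N > \sigma + 1$.
Let $\cM$ be the Hardy--Littlewood maximal function of $|\partial_x \phi|$ in $x$, so that $\norm{\cM}_4 \lesssim \eta$.
Put
\[
q^r := \sum_{\nu = 0}^N r^\nu |\partial_x^\nu \partial_r \phi^r| .
\]
By \eqref{Derivs}, $q^r$ is bounded by finitely many terms $|\kappa_r * \partial_x \phi|$ with $\kappa$ Schwartz and
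$\hat\kappa$ supported in $1 \leq |\xi| \leq 2$. Therefore
\begin{equation}
\Big\| \Big( \int_0^\infty (q^r)^2 \frac{dr}{r} \Big)^{\frac12} \Big\|_4 \lesssim \eta, \qquad
\int_0^\infty r^{-2\sigma} \norm{q^r}_X^2 \frac{dr}{r} \lesssim \norm{\partial_x \phi}_{\sigma, X}^2 .
\label{q}
\end{equation}
We claim that, for $0 \leq \nu \leq N$,
\begin{equation}
r^\nu |\partial_x^\nu a^r_\ell| + r^{\nu+1} |\partial_x^\nu a^r_t| \lesssim q^r \cM, \qquad
r^\nu |\partial_x^\nu \partial_r e^r| \lesssim q^r .
\label{Symbol}
\end{equation}
Indeed, $|\phi| = 1$ gives $|\partial_x^\nu \phi^r| + r |\partial_x^\nu \partial_r \phi^r| \lesssim_\nu r^{-\nu}$ for all $\nu$,
and \eqref{Derivs} gives
$|\partial_x^\nu \partial_\ell \phi^r| + r |\partial_x^\nu \partial_t \phi^r| \lesssim_\nu r^{-\nu} \cM$.
The first bound in \eqref{Symbol} now follows from \eqref{Standing} and the Leibniz rule. In the same way,
\[
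r^\nu |\partial_x^\nu \omega^r| \lesssim q^r, \qquad |\partial_x^\nu n^r| \lesssim r^{-\nu}, \qquad
|\partial_x^\nu a^r_\ell| \lesssim r^{-\nu-2} .
\]
The last of these integrates to $|\partial_x^\nu A^r_\ell| \lesssim r^{-\nu-1}$.
Induction on $\nu$ in \eqref{de} then gives $|\partial_x^\nu e^r| \lesssim r^{-\nu}$, and the second bound in
\eqref{Symbol} follows from \eqref{Transport}.

Apply Lemma \ref{L:Scales} to $A_\ell = \int_0^\infty a^r_\ell \, dr$ with $s = \sigma + 1$. By \eqref{Symbol},
\[
\norm{A}_{\sigma+1, 2}^2 \lesssim \int_0^\infty r^{-2\sigma} \norm{q^r \cM}_2^2 \frac{dr}{r} .
\]
If $\sigma > 0$, the lemma with $s = \sigma$ bounds $\norm{A_t}_{\sigma,2}^2$ by the same integral.
When $\sigma = 0$, Fubini's theorem, H\"older's inequality, and the first part of \eqref{q} bound this integral by $\eta^4$.
This completes \eqref{G2}.
When $\sigma > 0$, we use $\norm{q^r \cM}_2 \lesssim \eta \norm{q^r}_4$ and the second part of \eqref{q} to get \eqref{G3}.
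Finally, $e$ differs by a constant from $-\int_0^\infty \partial_r e^r \, dr$. Lemma \ref{L:Scales} with $s = \sigma + 1$,
\eqref{Symbol}, and \eqref{q} give \eqref{G4}.
\end{proof}

\begin{lem}[Comparison of $\psi$ and $\partial_x \phi$]
\label{L:Compare}
At each time,
\begin{equation}
\sup_k \norm{P_k \psi}_{L^2_x} \lesssim \sup_k \norm{P_k \partial_x \phi}_{L^2_x} .
\label{C1}
\end{equation}
For $\sigma > 0$ and $X \in \{L^4(I \times \R^2), L^2_x\}$,
\begin{equation}
\norm{\psi}_{\sigma, X} \sim \norm{\partial_x \phi}_{\sigma, X} .
\label{C2}
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta$ be any component of $e$ or $\bar e$. By \eqref{G1} and Bernstein's inequality,
\[
\norm{P_k (\zeta P_j f)}_{L^2_x}
\lesssim 2^{-k} \big( \norm{\partial_x \zeta}_{L^2_x} \norm{P_j f}_{L^\infty_x} + \norm{\partial_x P_j f}_{L^2_x} \big)
\lesssim 2^{j-k} \norm{f}_{L^2_x} .
\]
Taking adjoints, we see that $P_k \zeta P_j$ has norm $O(2^{-|j-k|})$ on $L^2_x$.
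Since $\psi_\ell = \sum_j e \cdot P_j \tilde P_j \partial_\ell \phi$, this proves \eqref{C1}.

Now let $f$ be $\psi$ or $\partial_x \phi$, and let $L \geq 1$ be an integer.
The energy bound gives $\norm{P_{\leq j-L} f}_\infty \lesssim 2^{j-L}$, so
\[
\norm{P_j \zeta \, P_{\leq j} f}_X + \norm{P_{\leq j-1} \zeta \, P_j f}_X
\lesssim 2^{j-L} \norm{P_j \zeta}_X + \sum_{j-L < i \leq j} \norm{P_i f}_X .
\]
By Lemma \ref{L:Product} and \eqref{G4},
\[
\norm{\zeta f}_{\sigma, X} \leq C_L \norm{f}_{\sigma, X} + C 2^{-L} \norm{\partial_x \phi}_{\sigma, X}
\]
with $C$ independent of $L$. Applied to $\psi_\ell = e \cdot \partial_\ell \phi$, this gives one half of \eqref{C2}.
For the other half, apply it to $\partial_\ell \phi = \Re(\psi_\ell \bar e)$ and choose $L$ so large that the last
term can be absorbed.
\end{proof}

Combining \eqref{G2}, \eqref{G3}, \eqref{C2}, and \eqref{Embed}, we record that
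\begin{equation}
\norm{A}_{\sigma+1, 2} + \norm{A_t}_{\sigma, 2} \lesssim \eta \norm{\psi}_{\sigma, 4} \qquad \text{for all } \sigma \geq 0 .
\label{G5}
\end{equation}

\section{The electric potential} \label{S:Electric}

\begin{prop}[The electric term is perturbative]
\label{P:Electric}
For all $\sigma \geq 0$,
\[
\norm{V \psi}_{\sigma, 4/3} \lesssim \eta^2 \norm{\psi}_{\sigma, 4} .
\]
\end{prop}

\begin{proof}
Ladyzhenskaya's inequality and \eqref{G1} give $\norm{\, |A|^2}_2 \lesssim \norm{\partial_x A}_2$.
By \eqref{V} and \eqref{G2}, it follows that $\norm{V}_2 \lesssim \eta^2$.
The case $\sigma = 0$ is now a consequence of H\"older's inequality and \eqref{Embed}.

Let $\sigma > 0$. Since $\norm{P_{\leq j} A}_\infty \lesssim 2^j$ by \eqref{G1}, Lemma \ref{L:Product} gives
\[
\norm{\, |A|^2}_{\sigma, 2} \lesssim \norm{A}_{\sigma+1, 2}, \qquad
\norm{\psi_m \bar\psi_\ell}_{\sigma, 2} \lesssim \eta \norm{\psi}_{\sigma, 4} .
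\]
With \eqref{G5}, this shows that $\norm{V}_{\sigma, 2} \lesssim \eta \norm{\psi}_{\sigma, 4}$.
One more application of Lemma \ref{L:Product} yields
\[
\norm{V \psi}_{\sigma, 4/3} \lesssim \norm{V}_{\sigma, 2} \norm{\psi}_4 + \norm{V}_2 \norm{\psi}_{\sigma, 4}
\lesssim \eta^2 \norm{\psi}_{\sigma, 4} . \qedhere
\]
\end{proof}

\section{The magnetic potential} \label{S:Magnetic}

Using a fixed smooth partition of unity on the circle, write $P_k = \sum_\theta P_{k,\theta}$, where
$\theta \in \{(\pm1, 0), (0, \pm1)\}$ and the symbol of $P_{k,\theta}$ is supported in
\[
\{ 2^{k-1} \leq |\xi| \leq 2^{k+1}, \ \xi \cdot \theta \geq |\xi|/2 \} .
\]
This set lies in the interior of $\Gamma_{k,\theta}$, and $\norm{P_{k,\theta} f}_{L^p_x} \lesssim \norm{P_k f}_{L^p_x}$.
Given the output frequency $2^k$, we split
\[
A = \Alo + \Ahi, \qquad \Alo := P_{\leq k-K} A .
\]
By \eqref{G1} and Bernstein's inequality, we may fix $K = K(E_*) \geq 5$ so that $|\Alo| \leq 2^{k-6}$.
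Applying $P_{k,\theta}$ to \eqref{NLS} shows that $u_{k,\theta} := P_{k,\theta} \psi$ is a wave of frequency $2^k$:
\begin{equation}
(i \partial_t + \Delta) u_{k,\theta} + 2i \dv(\Alo u_{k,\theta}) = G_{k,\theta},
\label{Para}
\end{equation}
where
\[
G_{k,\theta} := P_{k,\theta}(V\psi) - 2i \dv P_{k,\theta}(\Ahi \psi) - 2i \dv \big( [P_{k,\theta}, \Alo] \psi \big) .
\]
We set
\[
\gamma_k := \max_\theta \norm{G_{k,\theta}}_{4/3}, \qquad \mu_k := \max_\theta \mu(u_{k,\theta}), \qquad
\beta := \norm{\psi}_{0,4} .
\]

\begin{lem}[The error is perturbative]
\label{L:Error}
For all $\sigma \geq 0$,
\[
\norm{2^{k\sigma} \gamma_k}_{\ell^2_k} \lesssim \eta^2 \norm{\psi}_{\sigma, 4} .
\]
\end{lem}

\begin{proof}
Proposition \ref{P:Electric} handles the first term of $G_{k,\theta}$.
The $L^{4/3}$ norm of the second is at most a constant times
$\eta \, 2^k \sum_{j > k-K} \norm{P_j A}_2$. By Young's inequality its contribution is
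$O(\eta \norm{A}_{\sigma+1,2})$, which suffices by \eqref{G5}.

In the third term we may replace $\psi$ by $f = \tilde P_k \psi$, and the divergence costs a factor $O(2^k)$.
If $\Phi$ is the convolution kernel of $P_{k,\theta}$, then
\[
[P_{k,\theta}, \Alo] f(x) = \int \Phi(y) \big( \Alo(x-y) - \Alo(x) \big) f(x-y) \, dy .
\]
We have $\norm{\Alo(\cdot - y) - \Alo}_2 \lesssim |y| \norm{\partial_x A}_2$ and $\int |y| |\Phi(y)| \, dy \lesssim 2^{-k}$.
By \eqref{G2}, the third term is therefore $O(\eta^2 \norm{\tilde P_k \psi}_4)$ in $L^{4/3}$.
\end{proof}

It remains to deal with $\Alo$, whose contribution need not be small. We regard $|\Alo|$ as a weight.
For $u \in L^2(I \times \R^2)$ define the seminorm
\[
[f]_u := \sup_{y \in \R^2} \norm{\, |f(t, x-y)| \, |u(t,x)| \,}_2 .
\]

\begin{lem}[Weighted estimate]
\label{L:Weight}
For all $u \in L^2(I \times \R^2)$ and all $k$,
\[
\int_I \int |\Alo| \, |u|^2 \, dx \, dt \lesssim \sum_{j \in \Z} 2^{-j} [P_j \psi]_u^2 .
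\]
\end{lem}

\begin{proof}
The seminorm $[f] = [f]_u$ is translation invariant and monotone in $|f|$. For $\lambda \in L^1(\R^2)$ it satisfies
\begin{equation}
[\lambda * f] \leq \norm{\lambda}_{L^1} [f], \qquad
\big[ (|\lambda| * |f|^2)^{1/2} \big] \leq \norm{\lambda}_{L^1}^{1/2} [f] .
\label{Seminorm}
\end{equation}
Since $\Alo$ is the convolution of $A$ with a kernel of bounded $L^1$ norm, \eqref{A pointwise} gives
\[
\int_I \int |\Alo| \, |u|^2 \, dx \, dt \lesssim \sum_\kappa \int_0^\infty [\kappa_r * \partial_x \phi]^2 \, dr .
\]
Now $\partial_\ell \phi = \sum_j \Re(\bar e \, P_j \psi_\ell)$, with uniform convergence. In view of \eqref{Schur},
it is enough to prove that
\begin{equation}
[\kappa_r * (\bar e \, P_j \psi_\ell)] \lesssim \min\{1, (2^j r)^{-1}\} \, [P_j \psi] .
\label{Key}
\end{equation}
The bound by $[P_j \psi]$ follows from \eqref{Seminorm}, as $e$ is bounded.
For the other bound, write $P_j \psi_\ell = 2^{-j} \partial_m g_m$ with $g_m := 2^j \partial_m \Delta^{-1} P_j \psi_\ell$.
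The multiplier $2^j \partial_m \Delta^{-1} \tilde P_j$ has a kernel of bounded $L^1$ norm, so $[g_m] \lesssim [P_j \psi]$.
Integration by parts gives
\[
2^j \, \kappa_r * (\bar e \, P_j \psi_\ell) = r^{-1} (\partial_m \kappa)_r * (\bar e g_m) - \kappa_r * (g_m \partial_m \bar e) .
\]
By \eqref{Seminorm}, the first term on the right has seminorm $O(r^{-1} [P_j \psi])$.
For the second, Cauchy--Schwarz and \eqref{G1} give the pointwise bound
\[
|\kappa_r * (g_m \partial_m \bar e)| \lesssim \norm{\partial_x e}_{L^2_x} \big( |\kappa_r|^2 * |g|^2 \big)^{1/2}
\lesssim \big( |\kappa_r|^2 * |g|^2 \big)^{1/2} .
\]
As $|\kappa_r|^2$ has $L^1$ norm $O(r^{-2})$, this term also has seminorm $O(r^{-1} [P_j \psi])$.
This proves \eqref{Key}.
\end{proof}

\begin{prop}[Main estimate]
\label{P:Main}
There is $\delta = \delta(E_*) \in (0,1]$ such that, if \eqref{Standing} holds and
\begin{equation}
\eta \leq \delta, \qquad \eta \beta \leq 1,
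\label{Bootstrap}
\end{equation}
then for all $k \in \Z$
\begin{equation}
\norm{P_k \psi}_4 + \mu_k \lesssim b_k := \norm{P_k \psi(t_0)}_{L^2_x} + \gamma_k .
\label{Main estimate}
\end{equation}
\end{prop}

\begin{proof}
No implicit constant below depends on $\delta$. By \eqref{Size} and \eqref{G2}, the wave $u = u_{k,\theta}$ satisfies
\begin{equation}
\mu(u)^2 \lesssim \norm{P_k \psi(t_0)}_{L^2_x}^2 + \gamma_k \norm{u}_4 + \eta^2 \norm{u}_4^2 .
\label{mu}
\end{equation}
Summing in $k$ and using Lemma \ref{L:Error} with $\sigma = 0$, we get
\begin{equation}
\sum_k \mu_k^2 \lesssim 1 + \eta^2 \beta^2 \lesssim 1 .
\label{mu sum}
\end{equation}

Let $\tilde u$ be any wave of frequency $2^k$. For $j \leq k - 6$, Lemma \ref{L:Bilinear}, applied to $\tilde u$ and the
translates of the four waves that make up $P_j \psi$, gives
$[P_j \psi]_{\tilde u} \lesssim 2^{(j-k)/2} \mu_j \, \mu(\tilde u)$.
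For $j > k - 6$, H\"older's inequality gives $[P_j \psi]_{\tilde u} \lesssim \eta \norm{\tilde u}_4$.
Lemma \ref{L:Weight} and \eqref{mu sum} therefore imply
\begin{equation}
2^k \int_I \int |\Alo| \, |\tilde u|^2 \, dx \, dt \lesssim \mu(\tilde u)^2 + \eta^2 \norm{\tilde u}_4^2 .
\label{Smoothing}
\end{equation}

We now estimate $\norm{u}_4$ by duality. Let $g$ be a $\C^2$-valued test function on $(t_0, t_1) \times \R^2$ with
$\norm{g}_{4/3} \leq 1$. Let $\Pi$ be a Fourier multiplier whose symbol is a rescaled real bump function,
supported in $\Gamma_{k,\theta}$ and equal to $1$ on the support of the symbol of $P_{k,\theta}$. Solve
\[
(i \partial_t + \Delta) z = \Pi g, \qquad z(t_1) = 0 .
\]
The functions $z_\ell := 2^{-k} \partial_\ell z$ are waves of frequency $2^k$, with $B = 0$ and
$G = 2^{-k} \partial_\ell \Pi g$. By \eqref{Strichartz} and \eqref{Size},
\[
\norm{z}_{L^\infty_t L^2_x} + \norm{z}_4 + \norm{z_\ell}_4 + \mu(z_\ell) \lesssim 1 .
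\]
Since $\Pi u = u$, equation \eqref{Para} and integration by parts give
\[
\begin{split}
\Big| \int_I \int u \cdot \bar g \, dx \, dt \Big|
&= \Big| \int_I \int u \cdot \overline{(i\partial_t + \Delta) z} \, dx \, dt \Big| \\
&\lesssim b_k + 2^k \sum_\ell \int_I \int |\Alo| \, |u| \, |z_\ell| \, dx \, dt .
\end{split}
\]
In the last term we use Cauchy--Schwarz and then \eqref{Smoothing}, once for $u$ and once for $z_\ell$.
Taking the supremum over $g$ and inserting \eqref{mu}, we obtain
\[
\norm{u}_4 \lesssim b_k + \mu(u) + \eta \norm{u}_4 \lesssim b_k + (b_k \norm{u}_4)^{1/2} + \eta \norm{u}_4 .
\]
For $\delta$ small this gives $\norm{u}_4 \lesssim b_k$. Then $\mu(u) \lesssim b_k$ by \eqref{mu}.
\end{proof}

\section{Proofs of the main theorems} \label{S:Main}

If $R$ is a reflection of $\R^3$ fixing $Q$, then $R\phi(-t)$ solves the same equation as $\phi$.
It is therefore enough to consider positive times. Let $[0, T_+)$ be the maximal forward interval of existence
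given by the local theory.

Decrease $\delta$, if necessary, so that Lemma \ref{L:Near} yields \eqref{Standing} whenever
$\varepsilon, \eta \leq \delta$, and take $\varepsilon_0 \leq \delta$.
Write $\eta(T)$ and $\beta(T)$ for the values of $\eta$ and $\beta$ on $I = [0,T]$.
The gauge exists on $[0,T]$ as long as $\eta(T) \leq \delta$, and it does not depend on $T$.
In that range $\eta(T)$ and $\beta(T)$ are nondecreasing, vanish at $T = 0$, and are continuous by dominated convergence.

\textbf{The $L^4$ bound.}

Suppose that \eqref{Bootstrap} holds on $I = [0,T]$. Lemma \ref{L:Error} gives
$\norm{\gamma_k}_{\ell^2} \lesssim \eta^2 \beta \leq 1$. By \eqref{Main estimate} and the energy bound,
\[
\beta \lesssim \norm{b_k}_{\ell^2} \lesssim 1, \qquad \text{and hence} \qquad \norm{\gamma_k}_{\ell^2} \lesssim \eta^2 .
\]
By \eqref{C1}, the sequence $\norm{P_k \psi(0)}_{L^2_x}$ is $O(\varepsilon)$ in $\ell^\infty$. It is also $O(1)$ in $\ell^2$.
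Thus
\[
\norm{b_k}_{\ell^4} \lesssim \varepsilon^{1/2} + \eta^2 .
\]
Next, \eqref{Main estimate} implies
\[
\norm{\, |P_j \psi| \, |P_k \psi| \,}_2 \lesssim 2^{-|j-k|/2} b_j b_k ,
\]
by Lemma \ref{L:Bilinear} if $|j - k| \geq 6$ and by H\"older's inequality otherwise.
The square function estimate \eqref{LP} now gives
\[
\eta^4 \lesssim \sum_{j,k} \norm{\, |P_j \psi| \, |P_k \psi| \,}_2^2
\lesssim \sum_{j,k} 2^{-|j-k|} b_j^2 b_k^2 \lesssim \norm{b_k}_{\ell^4}^4 .
\]
So $\eta \lesssim \varepsilon^{1/2} + \eta^2$. After a final decrease of $\delta$, we conclude that
\begin{equation}
\eta \lesssim \varepsilon^{1/2}, \qquad \beta \lesssim 1 .
\label{Conclusion}
\end{equation}
If $\varepsilon_0 = \varepsilon_0(E_*)$ is small enough, this improves \eqref{Bootstrap} to
$\eta \leq \delta/2$ and $\eta\beta \leq 1/2$.
By continuity, \eqref{Standing}, \eqref{Bootstrap}, and \eqref{Conclusion} hold for every $T < T_+$.

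\textbf{Higher regularity.}

Let $\sigma > 0$ and $T < T_+$. Conditions \eqref{Standing} and \eqref{Bootstrap} pass to every subinterval
$I = [t_0, t_1]$ of $[0,T]$. On such an interval, multiply \eqref{Main estimate} by $2^{k\sigma}$ and take the
$\ell^2$ norm. By \eqref{Mass bound} and Lemma \ref{L:Error},
\[
\norm{\psi}_{\sigma, 4} + \sup_{t \in I} \norm{\psi(t)}_{\dot H^\sigma}
\leq C_\sigma \norm{\psi(t_0)}_{\dot H^\sigma} + C_\sigma \norm{\psi}_4^2 \, \norm{\psi}_{\sigma, 4} .
\]
Since $\eta(T) \leq 1$, we can divide $[0,T]$ into at most $1 + 4 C_\sigma^2$ intervals on each of which
$C_\sigma \norm{\psi}_4^2 \leq 1/2$. On each of them the last term is finite and can be absorbed.
Iterating over the intervals and using \eqref{C2}, we obtain
\[
\sup_{0 \leq t < T_+} \norm{\partial_x \phi(t)}_{\dot H^\sigma} \lesssim \norm{\partial_x \phi_0}_{\dot H^\sigma} .
\]
For $\sigma = 0$ this is conservation of energy. Together with conservation of mass, it gives
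\[
\sup_{0 \leq t < T_+} \norm{\phi(t) - Q}_{H^\sigma} \lesssim \norm{\phi_0 - Q}_{H^\sigma}
\qquad \text{for all } \sigma \geq 1 .
\]
The case $\sigma = 25$ and the local theory show that $T_+ = \infty$, and uniqueness also follows from the local theory.
The $L^4$ bound of Theorem \ref{T:Main} is \eqref{Conclusion}.
This proves Theorems \ref{T:Main} and \ref{T:Uniform}. \qed

\end{document}
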